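# The Search for SPOCK: Uniform Subspace Selection with Finite-Sample False Discovery Rate Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal subspaces summarize data in genetics, imaging, finance and many other fields. Taeb, Shah and Chandrasekaran defined a false discovery rate (FDR) for subspaces and asked for procedures that control it. The best available answer is asymptotic and assumes a signal of fixed rank. We introduce the SPectral Overlap Certification and ranKing (SPOCK) algorithm, which controls this rate in finite samples with no condition on the rank, the eigengaps or the dimension. It applies to Gaussian principal component analysis (PCA) with an arbitrary covariance matrix and to Gaussian matrix denoising. Given variance bounds, it also applies to non-Gaussian data and matrix completion. The guarantee holds simultaneously for all thresholds separating signal eigenvalues from noise. In the two Gaussian models, SPOCK selects as many dimensions as any rotation-equivariant rule that knows the spectrum and controls the false discovery proportion, up to vanishing changes in the sample size, the nominal level and the threshold. A relative change of order $1/\log n$ in the threshold suffices, and we show that this order is necessary for PCA.

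## 1 Introduction

Many scientific findings are reported as subspaces. In population genetics, leading principal components are read as axes of ancestry (Patterson et al., 2006). In single-cell sequencing and hyperspectral imaging, they determine the coordinates of later analyses (Díaz and Chandrasekaran, 2024). In finance, they are used as risk factors, although much of an empirical correlation matrix is noise (Laloux et al., 1999). When the dimension is comparable to the sample size, even a leading sample eigenvector lies partly outside the signal subspace (Paul, 2007). One would like to report as many directions as possible while certifying that this part is small.

Let $\Sigma\in\mathbb R^{p\times p}$ be an unknown positive semidefinite matrix. For a level $\mu\ge0$, let $U^*(\mu)$ be the span of its eigenvectors with eigenvalues above $\mu$, and let $Q(\mu)$ project onto $U^*(\mu)^\perp$. Following Taeb et al. (2020), the false discovery proportion of a subspace $\hat U$ is

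$$
\mathrm{FDP}(\hat U,\mu)=\frac{\operatorname{tr}(P_{\hat U}Q(\mu))}{\max\{1,\dim\hat U\}}. \tag{1}
$$

For coordinate subspaces this is the proportion of Benjamini and Hochberg (1995). For a family $\hat U(\mu)$ we consider the stronger criteria

$$
\mathrm{uFDP}=\sup_{\mu\ge0}\mathrm{FDP}(\hat U(\mu),\mu),\qquad \mathrm{uFDR}=\mathbb E[\mathrm{uFDP}]. \tag{2}
$$

Taeb et al. (2020) left control of the expectation of (1) open. They pointed out that the known FDR proofs need the estimated and true projections to commute, which fails here.

Our starting point is the KHAN algorithm of Liang et al. (2024), which selects homology groups of a graph along a filtration. Two of its ideas carry over. First, a span can be grown greedily from independent generators, each carrying one score, and its size can be counted by rank without listing null hypotheses. Second, the errors at all levels can be bounded through quantities that do not depend on the level, so that one event serves the whole filtration.

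In KHAN the scores are $p$-values. These are unsuitable for subspaces, since an estimated direction is typically neither null nor non-null. Our level-free quantity is instead the *spectral measure* of a direction, whose distribution function gives its false part at every level. We show that a small held-out sample yields a confidence set for this measure, even when $U^*(\mu)$ itself cannot be estimated consistently.

### 1.1 Related Work

Taeb et al. (2020) bound the expected numerator of (1) by stability selection. Taeb et al. (2024) extend the framework to partially ordered sets. Choi et al. (2017) test the rank of a signal, which does not measure alignment with it.

The closest work is Díaz and Chandrasekaran (2024), who control the FDR of leading eigenspaces in a signal-plus-noise model. Their guarantee is asymptotic, and the signal has a fixed rank and fixed nonzero eigenvalues. They allow an unknown noise spectrum, which we do not; Remark 2 shows that this is incompatible with finite-sample control. For scalar parameters, error control across thresholds is studied by Liang et al. (2024) and Gao et al. (2026).

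Several of our tools are known. Resolvent approximations for spectral measures appear in Bai et al. (2007) and Knowles and Yin (2017). We derive explicit versions by the Gaussian method of Pastur and Shcherbina (2011). El Karoui (2008) and Kong and Valiant (2017) recover population spectra by linear programming, and Kong and Valiant (2018) estimate quadratic functionals from sublinear samples. Lam (2016) and Koltchinskii and Lounici (2017) assess sample eigenvectors by splitting, and Leiner et al. (2025) split one Gaussian observation by adding noise. Averaging sorted local scores follows Sun and Cai (2007).

### 1.2 Our Contributions

In methodology, we give what is, to our knowledge, the first finite-sample FDR procedure for subspace selection (Theorem 1). The candidate directions may come from any estimator. The procedure also handles the tangent spaces of low-rank matrices, for which the question was originally posed (Corollary 2).

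In theory, we show that in the Gaussian models the scores track the true false discovery proportions, including when the rank is proportional to the dimension and there is no eigengap (Theorem 2). We compare SPOCK with all subspace estimators, not only those built from eigenvectors (Theorem 3). We also prove that the logarithmic resolution in this comparison cannot be improved for PCA (Theorem 4).

### 1.3 Notations

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $P_U$ for the orthogonal projection onto $U$. A GOE matrix of scale $\sigma$ is $\sigma(\Xi+\Xi^\top)/\sqrt2$, where $\Xi$ has independent $N(0,1)$ entries. Selection rules are jointly measurable in the data and the level, and probability spaces are complete.

## 2 Subspace Selection

### 2.1 Spectral Measures

Let $\Sigma$ have eigenvalues $\lambda_j$ and orthonormal eigenvectors $e_j$. We split the data into independent training and held-out parts. From the training part, any method proposes directions, and Gram–Schmidt turns them into orthonormal candidates $u_1,\dots,u_s$. The spectral measure of $u_i$ is $\nu_i=\sum_j\langle u_i,e_j\rangle^2\delta_{\lambda_j}$. For every index set $I$ and every level $\mu$,

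$$
\operatorname{tr}\big(P_{\operatorname{span}\{u_i:i\in I\}}Q(\mu)\big)=\sum_{i\in I}\nu_i([0,\mu]). \tag{3}
$$

For a probability measure $\nu$ on $[0,\infty)$, put $f_\nu(w)=\int(1+wx)^{-1}d\nu(x)$. Note that $|\partial f_\nu/\partial\log w|\le1/4$.

For $g$ in a finite set $\mathcal G$, the held-out data will provide a point $\hat w_g>0$, estimates $S_{ig}$ of $f_{\nu_i}(\hat w_g)$, and a radius $\kappa_g$. We give three constructions, with failure probability $\delta\in(0,1)$. In the first two, $\alpha\in(0,1)$ is the held-out fraction and

$$
\mathcal G=\{0,1,\dots,n^2\},\qquad \tau=\log\{4(p+1)|\mathcal G|/\delta\}.
$$

### 2.2 Gaussian Covariance Model

**Example 1 (PCA).** We observe $n$ independent $N(0,\Sigma)$ vectors, with $\Sigma\neq0$ arbitrary. We hold out $m=\lceil\alpha n\rceil$ of them as the rows of $X$. The other $n_0=n-m>4\log(2/\delta)$ form $X_0$, and $\hat\Sigma_0=X_0^\top X_0/n_0$. Set

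$$
L=\frac{\|\hat\Sigma_0\|}{1-2\sqrt{\log(2/\delta)/n_0}},\qquad y_g=ne^{-g/n},\qquad \rho_g=L/y_g,
$$

$$
S_{ig}=u_i^\top\Big(I+\frac{X^\top X}{m\rho_g}\Big)^{-1}u_i,\qquad \hat w_g=\operatorname{tr}(XX^\top+m\rho_gI)^{-1},
$$

$$
\kappa_g=\sqrt{\frac{2\tau y_g}{m}}+\frac{(1+\sqrt\tau)y_g^{3/2}+y_g/4}{m}.
$$

### 2.3 Matrix Denoising Model

**Example 2 (Denoising).** We observe $Y=A+\sigma Z\in\mathbb R^{p\times p'}$, where $A$ is arbitrary, $\sigma$ is known and $Z$ is standard Gaussian. Let $\Sigma=AA^\top$ and $n=p+p'$. Using an independent copy $Z'$ of $Z$, form

$$
Y_0=Y+\sigma\sqrt{\alpha/(1-\alpha)}\,Z',\qquad Y_1=Y-\sigma\sqrt{(1-\alpha)/\alpha}\,Z'.
$$

These are independent, and $Y_0$ is the training part. Put $\sigma_1=\sigma/\sqrt\alpha$, draw independent GOE matrices $W,W'$ of scale $\sigma_1$, and set

$$
H=\begin{pmatrix}W&Y_1\\Y_1^\top&W'\end{pmatrix},\qquad \eta_g=\sigma_1\sqrt n\,e^{g/n},\qquad \hat v_g=\eta_g+\sigma_1^2\eta_g\operatorname{tr}(\eta_g^2I+H^2)^{-1}.
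$$

With $\bar u_i=(u_i,0)\in\mathbb R^n$, define

$$
S_{ig}=\hat v_g\eta_g\,\bar u_i^\top(\eta_g^2I+H^2)^{-1}\bar u_i,\qquad \hat w_g=\hat v_g^{-2},\qquad \kappa_g=4\sqrt{\tau/n}+\frac{4\sqrt\tau+5}{n}.
$$

A symmetric signal with GOE noise reduces to this example after adding independent antisymmetric Gaussian noise.

### 2.4 Models with Unbiased Estimates

**Example 3.** Suppose the held-out data give independent matrices $\hat\Sigma_1,\dots,\hat\Sigma_d$ with mean $\Sigma$. Suppose that, for known $L$ and $v$,

$$
\|\Sigma\|\le L,\qquad \operatorname{Var}(a^\top\hat\Sigma_jb)\le vL^2\|a\|^2\|b\|^2\quad\text{for all }a,b.
$$

For $g\in\mathcal G=\{1,\dots,2^d\}$, set $\hat w_g=g/(2^{d+1}L)$ and

$$
S_{ig}=\sum_{l=0}^d(-\hat w_g)^l\,u_i^\top\hat\Sigma_l\cdots\hat\Sigma_1u_i,\qquad \kappa_g=\kappa:=2^{-d}+\sqrt{s2^dv(1+pv)^{d-1}/\delta}.
$$

Two cases are verified in Section C.3.

- *Non-Gaussian PCA.* If the observations are centred with $\mathbb E\langle a,x\rangle^4\le K(a^\top\Sigma a)^2$, blocks of $m$ observations give $v=K/m$.
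- *Matrix completion.* Suppose entries of $A$ are sampled uniformly with replacement and observed without bias, with second moments at most $B^2$. For $\Sigma=AA^\top$, blocks of $2m$ entries give $L=pp'B^2$ and $v=2/m+p'/m^2$.

## 3 Inferential Analysis for the Spectral Filtration

### 3.1 Scores for Single Directions

Let $\mathcal C_i$ be the set of probability measures $\nu$ on $[0,\infty)$ with $|S_{ig}-f_\nu(\hat w_g)|\le\kappa_g$ for all $g$. This set does not depend on the level. The score of $u_i$ is its largest compatible false part,

$$
\ell_i(\mu)=\sup_{\nu\in\mathcal C_i}\nu([0,\mu]), \tag{4}
$$

with $\ell_i(\mu)=1$ if $\mathcal C_i$ is empty.

Problem (4) is a linear program, and it can be made finite. Take the point $0$ and a geometric grid of ratio $e^\zeta$ covering $[\zeta/\max_g\hat w_g,\ 1/(\zeta\min_g\hat w_g)]$. Rounding a measure down to this grid changes each $f_\nu(\hat w_g)$ by at most $\zeta$ and cannot decrease $\nu([0,\mu])$. Restricting (4) to the grid, with radii $\kappa_g+\zeta$, therefore preserves validity. In Examples 1 and 2, the choice $\zeta=1/n$ gives $O(n^2)$ variables.

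### 3.2 SPOCK Algorithm: FDR Selection along the Filtration

**Algorithm 1 (SPOCK).** Input: a nominal level $q\in(0,1)$.

1. Compute $u_1,\dots,u_s$ from the training data and $\mathcal C_1,\dots,\mathcal C_s$ from the held-out data.
2. At level $\mu$, sort the scores as $\ell_{(1)}(\mu)\le\dots\le\ell_{(s)}(\mu)$.
3. Let $\hat k(\mu)=\max\{0\le k\le s:\sum_{j\le k}\ell_{(j)}(\mu)\le qk\}$.
4. Output the span $\hat U(\mu)$ of the $\hat k(\mu)$ candidates with the smallest scores.

The scores are nondecreasing in $\mu$. Hence $\hat k(\mu)$ is nonincreasing and has at most $s$ change points.

## 4 Theoretical Results

### 4.1 False Discovery Control

**Assumption 1.** With probability at least $1-\delta$, we have $|S_{ig}-f_{\nu_i}(\hat w_g)|\le\kappa_g$ for all $i$ and $g$.

**Proposition 1.** Assumption 1 holds in Example 1.

**Proposition 2.** Assumption 1 holds in Example 2.

**Proposition 3.** Assumption 1 holds in Example 3. On the same event, for all $i$, $\mu\in(0,L]$ and $h\in(0,1]$,

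$$
\ell_i(\mu)\le\nu_i([0,(1+h)\mu])+15(3\kappa)^{ch\mu/(2L)},
$$

where $c>0$ is an absolute constant.

The proofs are in Section C. They lead to our first theorem, which is proved in Section B.1.

**Theorem 1 (Finite-sample control).** Under Assumption 1, SPOCK satisfies

$$
\mathbb P(\mathrm{uFDP}\le q)\ge1-\delta,\qquad \mathrm{uFDR}\le q+\delta.
$$

**Corollary 1.** In Examples 1–3, for $\delta<q$, SPOCK run at level $q-\delta$ has $\mathrm{uFDR}\le q$. This holds for every $\Sigma$, every dimension and every method of proposing candidates.

**Remark 1.** The level $\mu$ may be chosen after seeing the data. For instance, let $\Sigma=\sigma^2I+\Sigma'$ with $\Sigma'\succeq0$ and $\sigma$ unknown. On the event of Theorem 1, any $\hat\mu\ge\sigma^2$ gives a false discovery proportion at most $q$ against the column space of $\Sigma'$.

**Remark 2.** Some knowledge of the noise is necessary in Example 2. Suppose every orthogonally invariant noise law is allowed, and let $O,O'$ be Haar orthogonal matrices. Then $OAO'+\sigma Z$ could be pure noise. A rule with FDR at most $q$ must return a nonzero subspace with probability at most $q$, however strong $A$ is.

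### 4.2 Power and Optimality

We now consider Examples 1 and 2. Fix $\gamma\ge1$ and assume

$$
\delta=1/n,\qquad 1/\log n\le\alpha\le1/2,\qquad \log p\le n^{1/4}. \tag{5}
$$

Define the range of levels

$$
\mathcal I=\begin{cases}\big[\max\{\operatorname{tr}\Sigma/(\gamma n),\ n^{-1/4}\|\Sigma\|\},\ \infty\big)&\text{in Example 1},\\[2pt] [\sigma^2n/\gamma,\ \sigma^2e^n]&\text{in Example 2}.\end{cases}
$$

The lower limits $\operatorname{tr}\Sigma/(\gamma n)$ and $\sigma^2n/\gamma$ are arbitrary fixed fractions of the noise scale.

**Theorem 2 (Accuracy of the scores).** There is an absolute constant $c_0>0$ with the following property. Under (5), for $n$ large depending only on $\gamma$, with probability at least $1-2/n$,

$$
\nu_i([0,\mu])\le\ell_i(\mu)\le\nu_i([0,(1+h)\mu])+\varepsilon_n(h),\qquad \varepsilon_n(h)=15\,n^{-c_0\alpha h/\gamma},
$$

simultaneously for all $i$, all $\mu\in\mathcal I$ and all $h\in(0,1]$.

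The proof is in Section B.2. If $\Sigma$ has no eigenvalue in $(\mu,(1+h)\mu]$, the shift has no effect. For example, suppose the nonzero squared singular values of $A$ exceed $2\sigma^2n/\gamma$. Then the scores at $\mu=\sigma^2n/\gamma$ estimate the false parts relative to the column space of $A$ within $\varepsilon_n(1)$, whatever the rank. This includes the Gaussian-noise case of the regime of Díaz and Chandrasekaran (2024).

For the next result, the candidates form a full eigenbasis of $\hat\Sigma_0$, or a full left singular basis of $Y_0$, drawn uniformly among all such bases. The truth is $\Sigma=O\Sigma_0O^\top$ in Example 1 and $A=OA_0O'$ in Example 2. Here $O,O'$ are independent Haar matrices and $\Sigma_0,A_0$ are arbitrary. A *competitor* is any family $\tilde U(\mu)$ computed from the training data, independent randomness, and $\Sigma_0$ or $A_0$. For a rotation-equivariant competitor, the averaging over $O,O'$ makes no difference.

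**Theorem 3 (Optimality).** Under the conditions of Theorem 2, let $h\in(0,1]$ and $q'<q-\varepsilon_n(h)$. For every competitor,

$$
\mathbb P\Big(\dim\hat U(\mu)\ge\dim\tilde U((1+h)\mu)\ \text{ for all }\mu\in\mathcal I\Big)\ge1-\frac2n-\frac{\mathbb E\,(\mathrm{uFDP}(\tilde U)-q')_+}{q-q'-\varepsilon_n(h)}.
$$

The proof is in Section B.3. Take $\alpha=h=(\log n)^{-1/3}$ and fix $q'<q$. The right side then tends to one whenever $\mathrm{uFDP}(\tilde U)\le q'+o_P(1)$. The competitor sees a fraction $1-o(1)$ of the information and knows the spectrum. It may also work at a single level and return $\{0\}$ elsewhere.

For fixed $\alpha$, it suffices to take $h=C/\log n$ with $C=C(\alpha,\gamma,q-q')$. The next theorem, proved in Section B.4, shows that this order is sharp.

**Theorem 4 (The shift is necessary).** Consider Example 1 with $p=n$. For each $q\in(0,1)$ there is $c_q>0$ with the following property. Let $\hat U(\cdot)$ be any rule using all $n$ observations such that $\mathbb E\,\mathrm{FDP}(\hat U(\mu),\mu)\le q$ for every $\Sigma$ and $\mu$. For large $n$, there are $\mu\in[1/2,2]$ and $\Sigma_0$ with $\|\Sigma_0\|\le64$ such that, for $\Sigma=O\Sigma_0O^\top$,

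$$
\mathrm{FDP}\big(\mathbb R^p,(1+c_q/\log n)\mu\big)\le\frac q4,\qquad \mathbb P\big(\dim\hat U(\mu)\ge p/2\big)\le\frac{2q}{1+q}+o(1).
$$

## 5 Application to Low-Rank Matrix Estimation

Taeb et al. (2020) represent a low-rank matrix with column space $U$ and row space $U'$ by its tangent space

$$
\mathcal T(U,U')=\{M:P_{U^\perp}MP_{U'^\perp}=0\}.
$$

Let $\mathcal T^*(\mu)$ correspond to the singular subspaces of $A$ with squared singular values above $\mu$. Run SPOCK for $AA^\top$ and for $A^\top A$. At level $\mu$, let $k$ be the smaller of the two selected dimensions. Form $\hat{\mathcal T}(\mu)$ from the $k$ best-scoring candidates on each side.

**Corollary 2.** If Assumption 1 holds on both sides, then with probability at least $1-2\delta$,

$$
\operatorname{tr}\big(P_{\hat{\mathcal T}(\mu)}P_{\mathcal T^*(\mu)^\perp}\big)\le q\dim\hat{\mathcal T}(\mu)\quad\text{for all }\mu\ge0.
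$$

Thus the tangent-space FDR is at most $q+2\delta$ in Gaussian denoising and in matrix completion. The proof is in Section C.4.

## 6 Conclusion

We have shown that the FDR of a selected subspace can be controlled in finite samples, uniformly over the spectral filtration. In two Gaussian models the cost in power vanishes asymptotically. Our radii are conservative, and we have not studied numerical performance. We prove optimality only in the Gaussian models and the matching lower bound only for PCA. Finite-sample control without a held-out part remains open.

## References

Bai, Z., Miao, B. and Pan, G. (2007). On asymptotics of eigenvectors of large sample covariance matrix. *Ann. Probab.* 35.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate. *J. R. Stat. Soc. B* 57.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford.

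Cai, T. and Low, M. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39.

Choi, Y., Taylor, J. and Tibshirani, R. (2017). Selecting the number of principal components. *Ann. Statist.* 45.

DeVore, R. and Lorentz, G. (1993). *Constructive Approximation*. Springer.

Diakonikolas, I., Gopalan, P., Jaiswal, R., Servedio, R. and Viola, E. (2010). Bounded independence fools halfspaces. *SIAM J. Comput.* 39.

Díaz, M. and Chandrasekaran, V. (2024). Controlling the false discovery rate in subspace selection. arXiv:2404.09142.

El Karoui, N. (2008). Spectrum estimation for large dimensional covariance matrices using random matrix theory. *Ann. Statist.* 36.

Gao, Z., Hu, W. and Zhao, Q. (2026). Simultaneous false discovery rate control in location families. arXiv:2605.09525.

Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50.

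Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. *Probab. Theory Related Fields* 169.

Koltchinskii, V. and Lounici, K. (2017). New asymptotic results in principal component analysis. *Sankhya A* 79.

Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. *Ann. Statist.* 45.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS*.

Laloux, L., Cizeau, P., Bouchaud, J.-P. and Potters, M. (1999). Noise dressing of financial correlation matrices. *Phys. Rev. Lett.* 83.

Lam, C. (2016). Nonparametric eigenvalue-regularized precision or covariance matrix estimator. *Ann. Statist.* 44.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission: splitting a single data point. *J. Amer. Statist. Assoc.* 120.

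Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Liang, J., Liu, Y., Zhou, D., Zhang, S. and Lu, J. (2024). The wreaths of KHAN: uniform graph feature selection with false discovery rate control. arXiv:2403.12284.

Pastur, L. and Shcherbina, M. (2011). *Eigenvalue Distribution of Large Random Matrices*. AMS.

Patterson, N., Price, A. and Reich, D. (2006). Population structure and eigenanalysis. *PLoS Genet.* 2.

Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* 17.

Perry, A., Wein, A., Bandeira, A. and Moitra, A. (2018). Optimality and sub-optimality of PCA I. *Ann. Statist.* 46.

Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge.

Sun, W. and Cai, T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. *J. Amer. Statist. Assoc.* 102.

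Taeb, A., Bühlmann, P. and Chandrasekaran, V. (2024). Model selection over partially ordered sets. *PNAS* 121.

Taeb, A., Shah, P. and Chandrasekaran, V. (2020). False discovery and its control in low rank estimation. *J. R. Stat. Soc. B* 82.

Takemura, A. (1984). An orthogonally invariant minimax estimator of the covariance matrix of a multivariate normal population. *Tsukuba J. Math.* 8.

---

# Supplementary Material

Section A lists the standard results we use. Section B proves the theorems, Section C the propositions and corollaries, and Section D three auxiliary lemmas.

## A Preliminaries

**(P1) Gaussian concentration** (Boucheron et al., 2013). Let $F$ be a smooth function of a standard Gaussian vector with $\|\nabla F\|\le\Lambda$. Then $\operatorname{Var}F\le\Lambda^2$ and $\mathbb P(F-\mathbb EF>\Lambda\sqrt{2t})\le e^{-t}$. Both bounds extend to Lipschitz $F$, and the variance bound holds for complex $F$.

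**(P2) Chi-square tails** (Laurent and Massart, 2000). Let $a_j\ge0$ and $T=\sum a_j(\xi_j^2-1)$, with $\xi_j$ independent standard normal. Each of the events $\{T\ge2\|a\|_2\sqrt t+2\|a\|_\infty t\}$ and $\{T\le-2\|a\|_2\sqrt t\}$ has probability at most $e^{-t}$.

**(P3) Chevet–Gordon inequality** (Gordon, 1985). For a standard Gaussian $k\times p$ matrix $Z$, we have $\mathbb E\|Z\Sigma^{1/2}\|\le\sqrt{k\|\Sigma\|}+\sqrt{\operatorname{tr}\Sigma}$.

**(P4) Two-constants theorem** (Ransford, 1995). Let $F$ be analytic near $\{|z|\le3/4\}$, with $|F|\le M$ there and $|F|\le M'\le M$ on $[0,1/2]$. Then $|F|\le M(M'/M)^\beta$ on $\{|z|=5/8\}$. The absolute constant $\beta>0$ is the minimum, over that circle, of the harmonic measure of the slit $[0,1/2]$ in the slit disc.

**(P5) Jackson and Bernstein inequalities** (DeVore and Lorentz, 1993). A $\Lambda$-Lipschitz function on $[-1,1]$ is uniformly within $C\Lambda/d$ of a polynomial of degree at most $d$, with $C$ absolute. A polynomial $\pi$ of degree at most $d$ satisfies $|\pi'(0)|\le d\sup_{[-1,1]}|\pi|$.

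## B Proofs of the Theorems

### B.1 Proof of Theorem 1

On the event of Assumption 1, $\nu_i\in\mathcal C_i$ for every $i$. Thus $\nu_i([0,\mu])\le\ell_i(\mu)$ for all $i$ and $\mu$. By (3) and the definition of $\hat k$, we get $\operatorname{tr}(P_{\hat U(\mu)}Q(\mu))\le q\hat k(\mu)$ for all $\mu$. Off this event, $\mathrm{uFDP}\le1$. ∎

### B.2 Proof of Theorem 2

**Lemma 1 (Inversion).** Let $\mu>0$, $b,h\in(0,1]$ and $\Delta>0$. Let $\nu,\nu'$ be probability measures on $[0,\infty)$ with $|f_\nu-f_{\nu'}|\le\Delta$ on $[b/(2\mu),b/\mu]$. Then, for an absolute constant $c>0$,

$$
\nu'([0,\mu])\le\nu([0,(1+h)\mu])+15\Delta^{cbh}.
$$

Put $b=\alpha/(4\gamma)$. We show that, with probability at least $1-2/n$, Assumption 1's event holds together with the following property for each relevant $\mu\in\mathcal I$:

$(*)$ For every $w\in[b/(2\mu),b/\mu]$ there is $g$ with $|\log(\hat w_g/w)|\le2/n$ and $\kappa_g\le n^{-1/5}/3$.

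*Example 1.* The upper bound in the theorem is trivial for $\mu\ge\|\Sigma\|$, so let $\mu<\|\Sigma\|$. Section C.1 shows that Assumption 1's event and $L\ge\|\Sigma\|$ hold together with probability at least $1-1/n$. By (P1)–(P3),

$$
\|\hat\Sigma_0\|\le8\|\Sigma\|+2\operatorname{tr}\Sigma/n_0,\qquad \|X\|_F^2\le2m\operatorname{tr}\Sigma,
$$

except with probability $e^{-n_0/2}+e^{-m/8}\le1/n$. On these events, $L\le17n^{1/4}\mu$ for large $n$.

The function $\hat w(\rho)=\operatorname{tr}(XX^\top+m\rho I)^{-1}$ satisfies $\hat w(\rho)\le1/\rho$ and $|d\log\hat w/d\log\rho|\le1$. Jensen's inequality gives

$$
\hat w(\mu)\ge\frac1{\mu+\|X\|_F^2/m^2}\ge\frac1{\mu(1+2\gamma/\alpha)}\ge\frac b\mu .
$$

So each $w$ in $(*)$ equals $\hat w(\rho)$ for some $\rho\in[\mu,2\mu/b]$. This interval lies in the range $[L/n,Le^n/n]$ of the grid. Hence some $\rho_g$ is within a factor $e^{1/n}$ of $\rho$. For this $g$ we have $y_g\le47n^{1/4}$. Since $\tau\le2n^{1/4}$ and $m\ge n/\log n$, it follows that $\kappa_g=O(n^{-1/4}\sqrt{\log n})$. This proves $(*)$.

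*Example 2.* As a function of $\eta\ge\eta_0$, the quantity $\hat v$ satisfies $\eta\le\hat v\le2\eta$ and $|d\log\hat v/d\log\eta|\le1$. Therefore consecutive values of $\log\hat w_g$ differ by at most $2/n$. Moreover,

$$
\hat w_0\ge\frac{\alpha}{4\sigma^2n}\ge\frac b\mu,\qquad \hat w_{n^2}\le\frac{\alpha e^{-2n}}{\sigma^2n}\le\frac b{2\mu}.
$$

Since $\kappa_g=O(\sqrt{\log n/n})$, property $(*)$ follows.

In both examples, any $\nu'\in\mathcal C_i$ now satisfies

$$
|f_{\nu'}(w)-f_{\nu_i}(w)|\le2\kappa_g+1/n\le n^{-1/5}\quad\text{on }[b/(2\mu),b/\mu].
$$

Lemma 1 gives the upper bound, with $c_0=c/20$. The lower bound holds because $\nu_i\in\mathcal C_i$. ∎

### B.3 Proof of Theorem 3

Let $V$ be the orthogonal matrix with columns $u_1,\dots,u_p$, and put $B=V^\top\Sigma V$. Let $\mathcal D$ denote the training data. The next lemma is a form of the sign invariance familiar from equivariant covariance estimation (Takemura, 1984).

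**Lemma 2 (Sign symmetry).** For every diagonal matrix $D$ with entries $\pm1$, the triples $(\mathcal D,V,B)$ and $(\mathcal D,V,DBD)$ have the same law.

Write $P(\mu)=V^\top P_{\tilde U(\mu)}V$ and $k(\mu)=\dim\tilde U(\mu)$. Let $Q_B(\mu)=V^\top Q(\mu)V$, which is the spectral projection of $B$ on $[0,\mu]$. By Lemma 2, for each $D$ the variable

$$
\Phi_D=\sup_\mu\frac{\operatorname{tr}\big(P(\mu)DQ_B(\mu)D\big)}{\max\{1,k(\mu)\}}
$$

has the law of $\mathrm{uFDP}(\tilde U)$.

Averaging over the $2^p$ choices of $D$ removes the off-diagonal entries. The average of the numerator is therefore $\sum_iP_{ii}(\mu)\,\nu_i([0,\mu])$. Since $0\le P_{ii}\le1$ and $\sum_iP_{ii}=k(\mu)$, this is at least the sum of the $k(\mu)$ smallest values $\nu_i([0,\mu])$.

Let $F(\mu)$ be the mean of those values, with $F(\mu)=0$ if $k(\mu)=0$. We have shown that $\sup_\mu F(\mu)\le2^{-p}\sum_D\Phi_D$. By the inequalities of Markov and Jensen,

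$$
\mathbb P\Big(\sup_\mu F(\mu)>q-\varepsilon_n(h)\Big)\le\frac{\mathbb E(\mathrm{uFDP}(\tilde U)-q')_+}{q-q'-\varepsilon_n(h)}.
$$

Suppose this event fails and the event of Theorem 2 holds. Fix $\mu\in\mathcal I$ and put $k=k((1+h)\mu)$. The $k$ smallest scores at level $\mu$ have sum at most $k\{F((1+h)\mu)+\varepsilon_n(h)\}\le qk$. Hence $\hat k(\mu)\ge k$. ∎

### B.4 Proof of Theorem 4

We use moment-matched priors, as in Lepski et al. (1999) and Cai and Low (2011). Set

$$
\lambda=\min\{q,1-q\}/4,\qquad r=\lfloor\lambda p\rfloor,\qquad d=\lceil2\log_2p\rceil .
$$

*Step 1: the priors.* By (P5), the function $x$ has distance at least $1/d$ from $\operatorname{span}\{1,x^2,\dots,x^d\}$ in $C[-1,1]$. By the Hahn–Banach theorem, a signed measure of total variation one annihilates this span and has first moment at least $1/d$. Normalize its positive and negative parts and rescale them by $1/4$. We obtain probability measures $H_0,H_1$ on $[-1/4,1/4]$ with equal moments of orders $2,\dots,d$ and

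$$
\int\theta\,d(H_0-H_1)\ge\frac1{2d}.
$$

For a unit vector $v$, let $T_v=vv^\top-I/p$. Under the prior $\Pi_j$, draw $\theta_l\sim H_j$, uniform unit vectors $v_l$ and Haar matrices $O_l$, all independently. Put

$$
K_l=O_l(I+\theta_lT_{v_l})^{1/2},\qquad M=K_1\cdots K_r,\qquad \Sigma=M^\top M.
$$

The data matrix has the law of $ZM$, with $Z$ standard Gaussian. Each $K_l$ has a law invariant under left and right rotations. In particular, the law of $\Sigma$ is invariant under conjugation.

*Step 2: the priors are indistinguishable.*

**Lemma 3.** The laws of $ZK_1$ under $\Pi_0$ and $\Pi_1$ have total variation distance at most $2^{-d}$.

By the singular value decomposition, a law invariant under left and right rotations is invariant under transposition. For independent $K,K'$ with such laws, $KK'$ also has such a law. Thus

$$
KK'\overset d=(KK')^\top=K'^\top K^\top\overset d=K'K.
$$

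We may therefore permute the factors of $M$ without changing its law. Switch the factors from $H_0$ to $H_1$ one at a time, each time moving the switched factor to the first position. By Lemma 3, the two laws of the data are within $r2^{-d}\le1/p$ in total variation.

*Step 3: the spectra differ.* Each $K_l$ is $(1-\theta_l/p)^{1/2}$ times the sum of an orthogonal matrix and a matrix of rank at most one. Hence $x^\top\Sigma x=a\|x\|^2$ on a subspace of dimension at least $p-r$, where $a=\prod_l(1-\theta_l/p)$. So at most $r$ eigenvalues exceed $a$, and at most $r$ lie below $a$.

Under $\Pi_j$,

$$
\log a=\log a_j+O_P(p^{-1/2}),\qquad \log a_j=-\frac rp\int\theta\,dH_j .
$$

Put $\vartheta=r/(6pd)$, so that $\vartheta\ge c_q/\log n$ and $\log(a_1/a_0)\ge3\vartheta$. Let $\mu=a_0e^\vartheta\in[1/2,2]$. With probability tending to one, $a\le\mu$ under $\Pi_0$ and $a>(1+\vartheta)\mu$ under $\Pi_1$.

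*Step 4: the norm is bounded.* Apply $K_r,\dots,K_1$ in turn to a fixed unit vector $x$. Each step multiplies the squared norm by $1+\theta_l(\zeta_l-1/p)$. Here $\zeta_l$ is the squared cosine between $v_l$ and the current vector, and the $\zeta_l$ are independent $\mathrm{Beta}(1/2,(p-1)/2)$ variables. Since $\mathbb E(p\zeta_l)^k\le(2k-1)!!$, we have

$$
\mathbb Ee^{p\zeta_l/4}\le\sqrt2. \tag{6}
$$

Therefore $\mathbb P(\sum_l\zeta_l>10)\le2^{r/2}e^{-5p/2}$. A union bound over a $1/2$-net of size at most $5^p$ gives $\|\Sigma\|\le4e^{11/4}<64$ with probability tending to one.

*Step 5: conclusion.* When $a\le\mu$, we have $\dim U^*(\mu)\le r$. Any subspace of dimension at least $p/2$ then has FDP at least $1-2\lambda\ge(1+q)/2$. Validity of the rule gives

$$
\mathbb P(\dim\hat U(\mu)\ge p/2)\le\frac{2q}{1+q}+o(1)
$$

under $\Pi_0$, and by Step 2 also under $\Pi_1$. Under $\Pi_1$, with probability tending to one, $\|\Sigma\|\le64$ and at most $r\le qp/4$ eigenvalues are at most $(1+\vartheta)\mu$. Conditioning on the spectrum yields the required $\Sigma_0$. ∎

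## C Proofs of Propositions 1–3 and Corollaries 1–2

### C.1 Proof of Proposition 1

Test $\hat\Sigma_0$ on a leading eigenvector of $\Sigma$. By (P2), $L\ge\|\Sigma\|$ with probability at least $1-\delta/2$. Condition on training data for which this holds. Fix $i$ and $g$ and drop them from the notation.

Put $t=1/(m\rho)$, so that $tL=y/m$. Write $X=Z\Sigma^{1/2}$ and

$$
R=(I+tX^\top X)^{-1},\qquad K=(I+tXX^\top)^{-1}.
$$

Then $S=u^\top Ru$ and $\hat w=t\operatorname{tr}K$. We use the identities $tRX^\top XR=R-R^2$ and $tXRX^\top=I-K$.

*Fluctuations.* The gradients with respect to $Z$ satisfy

$$
\|\nabla S\|_F^2=4t^2\|XRu\|^2\|\Sigma^{1/2}Ru\|^2\le4tL\,u^\top(R-R^2)u\le y/m,
$$

$$
\|\nabla\operatorname{tr}K\|_F^2=4t^2\|K^2X\Sigma^{1/2}\|_F^2\le4tL\operatorname{tr}\{K^3(I-K)\}\le y/2.
$$

The last step uses $x^3(1-x)\le27/256$ on $[0,1]$. Let $\bar w=\mathbb E\hat w$. By (P1), $L\,\mathbb E|\hat w-\bar w|\le y^{3/2}/m$. Also, each of the bounds

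$$
|S-\mathbb ES|\le\sqrt{2\tau y/m},\qquad L|\hat w-\bar w|\le\sqrt\tau\,y^{3/2}/m \tag{7}
$$

fails with probability at most $2e^{-\tau}$.

*Mean.* For a row $x$ of $X$, Gaussian integration by parts gives

$$
\mathbb E[xx^\top R]=\Sigma\,\mathbb E[R-tRxx^\top R-t(x^\top Rx)R].
$$

Sum over the rows and multiply by $t$. This yields

$$
I-\mathbb ER=\Sigma\,\mathbb E[\hat wR]-t\Sigma\,\mathbb E[R-R^2],
$$

or equivalently

$$
\mathbb ER-(I+\bar w\Sigma)^{-1}=(I+\bar w\Sigma)^{-1}\Sigma\,\big\{t\,\mathbb E[R-R^2]-\mathbb E[(\hat w-\bar w)R]\big\}.
$$

Taking norms, $|\mathbb ES-f_\nu(\bar w)|\le(y/4+y^{3/2})/m$.

Since $\nu$ is supported on $[0,L]$, the function $f_\nu$ is $L$-Lipschitz. With (7), we obtain $|S-f_\nu(\hat w)|\le\kappa$. A union bound over at most $(p+1)|\mathcal G|$ inequalities costs $\delta/2$. ∎

### C.2 Proof of Proposition 2

Condition on $Y_0$, fix $i$ and $g$, and drop them from the notation. We have $H=\mathcal A+E$, where

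$$
\mathcal A=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}
$$

and $E=\sigma_1(\Xi+\Xi^\top)/\sqrt2$ is a GOE matrix of size $n$. The spectral measure of $\bar u$ under $\mathcal A^2$ is $\nu$.

Let $G=(\mathrm i\eta I-H)^{-1}$ and $T=-\operatorname{Im}\bar u^\top G\bar u$. Then $S=\hat vT$ and $\hat v=\eta-\sigma_1^2\operatorname{Im}\operatorname{tr}G$. Since $\sigma_1^2n\le\eta^2$, both $\hat v$ and $\bar v=\mathbb E\hat v$ lie in $[\eta,2\eta]$.

*Fluctuations.* With respect to $\Xi$, the gradients of $T$ and $\operatorname{tr}G$ have norms at most $\sqrt2\sigma_1/\eta^2$ and $\sqrt{2n}\,\sigma_1/\eta^2$. By (P1), each of the bounds

$$
|T-\mathbb ET|\le\frac{2\sqrt{\tau/n}}{\eta},\qquad |\hat v-\bar v|\le\frac{2\sqrt\tau\,\eta}{n}
$$

fails with probability at most $2e^{-\tau}$.

*Mean.* With $J=\operatorname{diag}(I_p,-I_{p'})$, the matrices $H$ and $-JHJ$ have the same law. Hence $\mathbb E\operatorname{Re}\operatorname{tr}G=0$ and $\mathrm i\eta-\sigma_1^2\mathbb E\operatorname{tr}G=\mathrm i\bar v$. Integration by parts gives $\mathbb E[EG]=\sigma_1^2\mathbb E[(\operatorname{tr}G)G+G^2]$. Substituting this into $(\mathrm i\eta I-\mathcal A-E)G=I$, we find

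$$
\mathbb EG-(\mathrm i\bar vI-\mathcal A)^{-1}=\sigma_1^2(\mathrm i\bar vI-\mathcal A)^{-1}\,\mathbb E\big[(\operatorname{tr}G-\mathbb E\operatorname{tr}G)G+G^2\big].
$$

By (P1), the right side has norm at most $(\sqrt2+1)/(n\eta)$.

Define $\varphi(v)=\int v(v^2+x)^{-1}d\nu(x)$. We have shown that $|\mathbb ET-\varphi(\bar v)|\le(\sqrt2+1)/(n\eta)$. The function $\varphi$ is $\eta^{-2}$-Lipschitz on $[\eta,\infty)$, and $\hat v\varphi(\hat v)=f_\nu(\hat w)$. Therefore

$$
|S-f_\nu(\hat w)|\le2\eta\,|T-\varphi(\hat v)|\le4\sqrt{\tau/n}+\frac{4\sqrt\tau+2\sqrt2+2}{n}\le\kappa.
$$

A union bound completes the proof. ∎

### C.3 Proof of Proposition 3

Condition on the training data. Fix $u=u_i$ and $w=\hat w_g\le1/(2L)$. Let $b_0=u$ and $b_j=\hat\Sigma_jb_{j-1}$.

We have $\mathbb ES=\int\sum_{l\le d}(-wx)^ld\nu(x)$, which is within $2^{-d}$ of $f_\nu(w)$. Telescoping gives

$$
S-\mathbb ES=\sum_{j=1}^d(-w)^jc_j^\top(\hat\Sigma_j-\Sigma)b_{j-1},\qquad c_j=\sum_{l=0}^{d-j}(-w\Sigma)^lu .
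$$

The summands are martingale differences, and $\|c_j\|\le1$. Summing the variance bound over coordinates gives $\mathbb E\|b_j\|^2\le L^2(1+pv)\mathbb E\|b_{j-1}\|^2$. Hence

$$
\operatorname{Var}S\le v\sum_{j=1}^d4^{-j}(1+pv)^{j-1}\le v(1+pv)^{d-1}.
$$

Chebyshev's inequality and a union bound give Assumption 1.

On $[1/(4L),1/(2L)]$, the grid has logarithmic spacing at most $2^{1-d}$. So every $\nu'\in\mathcal C_i$ satisfies $|f_{\nu'}-f_{\nu_i}|\le2\kappa+2^{-d}\le3\kappa$ on this interval. Apply Lemma 1 with $b=\mu/(2L)$. ∎

It remains to verify the two cases in Section 2.4. For non-Gaussian PCA, take sample second-moment matrices and use the Cauchy–Schwarz inequality.

For completion, let $\hat A=(pp'/m)\sum y\,E_{ab}$, where the sum runs over $m$ observations $y$ at positions $(a,b)$ and $E_{ab}$ is a matrix unit. This estimate is unbiased, $\|A\|^2\le L$, and $\operatorname{Var}(a^\top\hat Ab)\le L/m$ for unit vectors $a,b$. Take $\hat\Sigma=\hat A\hat A'^\top$, with $\hat A'$ an independent copy. Conditioning on $\hat A'$ gives

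$$
\operatorname{Var}(a^\top\hat\Sigma b)\le\frac Lm\Big(L+\frac{p'L}m\Big)+\frac{L^2}m=L^2\Big(\frac2m+\frac{p'}{m^2}\Big).
$$

### C.4 Proofs of Corollaries 1–2

Corollary 1 follows from Theorem 1 and Propositions 1–3.

For Corollary 2, let $P,P'$ project onto the two selected $k$-dimensional subspaces, and let $Q,Q'$ be the null projections at level $\mu$. Averages of sorted scores are nondecreasing in $k$. So, when Assumption 1's event holds on both sides, $\operatorname{tr}(PQ)\le qk$ and $\operatorname{tr}(P'Q')\le qk$ at every level. We have

$$
P_{\hat{\mathcal T}}=P\otimes I+(I-P)\otimes P',\qquad P_{\mathcal T^{*\perp}}=Q\otimes Q'.
$$

The trace of their product is

$$
\operatorname{tr}(PQ)\operatorname{tr}Q'+\operatorname{tr}((I-P)Q)\operatorname{tr}(P'Q')\le qkp'+(p-k)qk=q\dim\hat{\mathcal T}.\qquad∎
$$

## D Proofs of Auxiliary Lemmas

### D.1 Proof of Lemma 1

We may assume $\Delta<1$. Put $w_0=b/\mu$ and $\xi(x)=w_0x/(1+w_0x)\in[0,1)$. Let $m_k=\int\xi^k\,d(\nu'-\nu)$, so that $m_0=0$ and $|m_k|\le1$.

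*Moments.* The function $F(z)=\sum_{k\ge0}m_{k+1}z^k$ is bounded by $4$ on $|z|\le3/4$. For $z\in[0,1/2]$ and $w=(1-z)w_0$,

$$
1-\frac1{1+wx}=\frac{(1-z)\xi}{1-z\xi},\qquad\text{so}\qquad F(z)=\frac{f_\nu(w)-f_{\nu'}(w)}{1-z}.
$$

Thus $|F|\le2\Delta$ on $[0,1/2]$. By (P4) and Cauchy's estimate on $|z|=5/8$,

$$
|m_k|\le4\cdot2^k\Delta^\beta. \tag{8}
$$

*A polynomial step.* We follow the amplification in Diakonikolas et al. (2010). Let $\xi_-=\xi(\mu)$ and $\xi_+=\xi((1+h)\mu)$. Then

$$
\xi_+-\xi_-=\frac{bh}{(1+b)(1+b+bh)}\ge\frac{bh}6 .
$$

Consider the function equal to $5/6$ left of $\xi_-$, equal to $1/6$ right of $\xi_+$, and linear in between. By (P5), it is within $1/6$ on $[-1,1]$ of a polynomial $J$ of degree at most $C_1/(bh)$. Define

$$
\pi=\sum_{j>N/2}\binom NjJ^j(1-J)^{N-j},\qquad N=\Big\lfloor\frac{\beta bh\log(1/\Delta)}{2C_1\log6}\Big\rfloor .
$$

On $[-1,1]$ we have $0\le\pi\le1$. Hoeffding's inequality gives $\pi\ge1-e^{-N/18}$ left of $\xi_-$ and $\pi\le e^{-N/18}$ right of $\xi_+$. The degree $d$ of $\pi$ satisfies $6^d\le\Delta^{-\beta/2}$.

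The Chebyshev coefficients of $\pi$ are at most $2$ in absolute value. The absolute monomial coefficients of the $k$-th Chebyshev polynomial sum to at most $3^k$. So those of $\pi$ sum to at most $3^{d+1}$. By (8),

$$
\Big|\int\pi(\xi)\,d(\nu'-\nu)\Big|\le12\cdot6^d\Delta^\beta\le12\Delta^{\beta/2}.
$$

Consequently,

$$
\nu'([0,\mu])\le\nu([0,(1+h)\mu])+2e^{-N/18}+12\Delta^{\beta/2}.
$$

This gives the claim with $c=\min\{\beta/2,\ \beta/(36C_1\log6)\}$. ∎

### D.2 Proof of Lemma 2

In Example 1, write $\hat\Sigma_0=V\Lambda V^\top$ with $\Lambda$ ordered. For a fixed orthogonal matrix $O$, the map

$$
(\Sigma,\hat\Sigma_0,V)\mapsto(O\Sigma O^\top,O\hat\Sigma_0O^\top,OV)
$$

preserves the joint law and fixes $(\Lambda,B)$. So $V$ is Haar distributed and independent of $(\Lambda,B)$.

The map $V\mapsto VD$ also preserves the joint law. It fixes $\Lambda$ and sends $B$ to $DBD$. Hence $(V,\Lambda,B)\overset d=(V,\Lambda,DBD)$. Finally, given $(V,\Lambda,B)$, the matrix $X_0$ is uniform on $\{X:X^\top X=n_0V\Lambda V^\top\}$, a law that does not involve $B$.

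In Example 2, write $Y_0=V\Lambda V'^\top$ with $(V,V')$ uniform among all singular value decompositions. Left and right rotations show, in the same way, that $(V,V')$ is Haar distributed and independent of $(\Lambda,B)$. Choose a sign matrix $D'$ with $D\Lambda D'=\Lambda$. The map $(V,V')\mapsto(VD,V'D')$ preserves the joint law and sends $B$ to $DBD$. The claim follows because $Y_0$ is a function of $(V,\Lambda,V')$. ∎

### D.3 Proof of Lemma 3

We use the second-moment method for spiked models (see Perry et al., 2018). Given $\theta$ and $v$, the rows of $ZK_1$ are independent $N(0,I+\theta T_v)$ vectors. Let $\mathcal L_\theta$ be their likelihood ratio against standard Gaussian rows, averaged over $v$. Under the standard Gaussian law, a direct integration gives

$$
\mathbb E[\mathcal L_\theta\mathcal L_{\theta'}]=\Psi(\theta\theta'),\qquad \Psi(z)=\mathbb E_{v,v'}\det(I-zT_vT_{v'})^{-n/2}=\sum_{k\ge0}\psi_kz^k,
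$$

where $v,v'$ are independent and uniform. Since $\mathbb ET_v=0$, we have $\psi_1=0$.

Let $\zeta=\langle v,v'\rangle^2$. On the orthogonal complement of $\operatorname{span}(v,v')$, the matrix $T_vT_{v'}$ equals $p^{-2}I$. On the span, its trace is $\zeta-2/p+2/p^2$ and its determinant is $(1-1/p)^2/p^2>0$. The two eigenvalues there are either real with the same sign or complex conjugates. In both cases their moduli sum to at most $\zeta+2/p$.

So the moduli of all eigenvalues of $T_vT_{v'}$ sum to at most $\zeta+3/p$, and each is at most one. For complex $|z|\le1/4$, the bound $-\log(1-x)\le2x$ on $[0,1/2]$ and (6) give

$$
|\Psi(z)|\le\mathbb E\exp\{(p/4)(\zeta+3/p)\}\le\sqrt2\,e^{3/4}<3 .
$$

Cauchy's estimate yields $|\psi_k|\le3\cdot4^k$. The terms with $k\le d$ vanish in the following expansion, so

$$
\mathbb E\Big(\int\mathcal L_\theta\,d(H_0-H_1)\Big)^2=\sum_k\psi_k\Big(\int\theta^k\,d(H_0-H_1)\Big)^2\le\sum_{k>d}3\cdot4^k\cdot4\cdot16^{-k}=4^{1-d}.
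$$

The total variation distance is at most half the square root of this quantity, which is $2^{-d}$. ∎
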